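# Short proofs of the minimax and adaptive rates for pointwise density estimation on geometrically complex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of a density at one point of a known domain, possibly a singular point of its boundary. Bertin and Klutchnikoff proved that the minimax rate is $n^{-s/(2s+d+\nu)}$ for every smoothness $s>0$, provided that the local volume has order $h^{d+\nu}$ and a pointwise Bernstein–Markov inequality holds. We prove this theorem using only the Cauchy–Schwarz inequality and the equivalence of norms in finite dimension. The lower bound comes from one explicit mixture and needs neither smooth cutoffs nor a reduction to testing. We also give short proofs of their oracle inequality and adaptive bound, for the same estimator. One exponential moment bound controls both the stochastic error and the empirical variance, so no exceptional event appears. As a by-product, the logarithmic factor in the adaptive bound is shown to be necessary.

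## 1. Introduction

**Density estimation at a singular point.** Let $f$ be a density on a known domain $\mathcal D\subset\mathbb R^d$, to be estimated at a point $t\in\mathcal D$ from a sample of size $n$. Near a regular boundary, the bias of kernel estimators can be corrected by reflection (Schuster, 1985), boundary kernels (Müller, 1991) or polynomial fitting (Fan and Gijbels, 1996). When the domain is pinched at $t$, few observations fall near the target and the optimal rate itself changes.

Bertin, Klutchnikoff and Ouimet (2025) constructed local polynomial estimators for arbitrary domains. Bertin and Klutchnikoff (2026), cited below as [BK], analysed them through a Christoffel function. Their main theorem, [BK, Theorem 4.3], identifies the minimax rate under a volume condition and a polynomial stability condition. Their Theorems 4.5 and 4.6 give an oracle inequality and an adaptive bound for a rule of Goldenshluger–Lepski type (Goldenshluger and Lepski, 2011, 2014). We prove all three theorems in full, without invoking any result of [BK].

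**Minimax rates without testing.** The lower bound of [BK] is built from a smooth cutoff, a smooth bump and a mass correction. Membership in the smoothness class is checked on two regions. The conclusion then passes through the Kullback–Leibler divergence, Pinsker's inequality and Le Cam's lemma.

None of these is needed. We mix the uniform density near $t$ with the function
$$u\longmapsto L\,(h^s-\|u\|_\infty^s)_+ .$$
This is the classical extremal profile for Hölder classes of order $s\le1$ (Donoho, 1994). The classes of [BK] constrain a density only through its approximation at $t$, so the same profile is admissible for every $s>0$. One second moment then shows both that the mixture is a density and that it is statistically close to the uniform one. The last step is the Cauchy–Schwarz argument of Brown and Low (1996); see also Duchi and Ruan (2021).

For the upper bound we keep the variance estimate and the local boundedness argument of [BK], and claim no novelty for them. The variational description of the Christoffel function and the absolute kernel moments can be left out.

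**Adaptation without an exceptional event.** The proof of the oracle inequality in [BK] works on an event where all empirical variances are accurate. It encloses each random threshold between two deterministic ones, uses two concentration lemmas, integrates a tail bound and treats the complementary event separately.

We replace these steps by the following observation. If $|Y_i|\le c$, then $Y_i^2/c$ is dominated by $|Y_i|$. The estimator and its rescaled empirical variance therefore obey the same Bernstein bound with the same threshold. This controls the excess over the random threshold directly in mean square (Lemma B.1). The selection rule is then handled by an inequality valid for every sample.

Applying Bernstein's inequality to squared summands is a familiar device (Audibert, Munos and Szepesvári, 2009; Bertin, Le Pennec and Rivoirard, 2011). Keeping the thresholds random throughout the comparison follows Lepski (2018, Theorem 1).

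The mixture also gives the adaptive lower bound, which [BK] does not provide. This logarithmic loss was discovered by Lepski (1990). We derive it by the method of Brown and Low (1996), as Gaïffas (2005) did for regression with a degenerate design.

**Organisation of the paper.** Section 2 sets up the model and states two risk bounds valid on any domain. Section 3 recalls the geometric conditions, Section 4 states the theorems and Section 5 gives examples. The minimax theorem is proved entirely in Appendices A and B.1. The rest of Appendix B concerns adaptation. We do not revisit the tangent cone criterion of [BK] or its finer results on the cusp and the ladder.

## 2. Framework

### 2.1. Domain, neighbourhood and risk

The domain $\mathcal D$ is the closure of a nonempty open subset of $\mathbb R^d$. After a translation, the target is $t=0\in\mathcal D$. Fix $h^*>0$ and, for $0<h\le h^*$, put
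$$\mathcal V_h=\mathcal D\cap[-h,h]^d,\qquad V_h=\mathrm{Leb}(\mathcal V_h)\in\bigl(0,(2h)^d\bigr].$$
Let $\mu_h$ be the uniform probability measure on $\mathcal V_h$. We write $\langle\cdot,\cdot\rangle_h$ and $\|\cdot\|_h$ for the inner product and norm of $L^2(\mu_h)$.

The observations $X_1,\dots,X_n$, with $n\ge3$, are independent with density $f$ on $\mathcal D$. For a random variable $W$, set $\|W\|_2=(\mathsf EW^2)^{1/2}$. An estimator $\tilde f$ of $f(0)$ has risk
$$R_n(\tilde f,f)=\|\tilde f-f(0)\|_2 .$$
Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on $n$, on the bandwidth, or on the choice of $f$ within a class.

### 2.2. Smoothness classes

Let $\mathcal P_m$ denote the polynomials of total degree at most $m$, and let $\lfloor\!\lfloor s\rfloor\!\rfloor=\lceil s\rceil-1$.

**Definition 2.1.** For $s,L>0$, the class $\Sigma(s,L)$ consists of the densities $f$ on $\mathcal D$ for which some $q\in\mathcal P_{\lfloor\!\lfloor s\rfloor\!\rfloor}$ satisfies
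$$|f(u)-q(u)|\le L\|u\|_\infty^s,\qquad u\in\mathcal V_{h^*}.$$

Necessarily $q(0)=f(0)$. We expand $q(u)=\sum_\alpha q_\alpha(u/h^*)^\alpha$ and call $\sum_\alpha|q_\alpha|$ its coefficient norm.

**Lemma 2.2 (Local boundedness).** *There is $M<\infty$ such that $\sum_\alpha|q_\alpha|\le M$ for every $f\in\Sigma(s,L)$. In particular, $f\le M+L(h^*)^s$ on $\mathcal V_{h^*}$.*

### 2.3. Local polynomial estimators

For $\gamma=(m,h)$, take an orthonormal basis $\psi_1\equiv1,\psi_2,\dots$ of $\mathcal P_m$ in $L^2(\mu_h)$. The reproducing kernel $k_\gamma(u,u')=\sum_j\psi_j(u)\psi_j(u')$ does not depend on the basis. It satisfies
$$\langle k_\gamma(u,\cdot),p\rangle_h=p(u)\quad(p\in\mathcal P_m),\qquad \|k_\gamma(u,\cdot)\|_h^2=k_\gamma(u,u)\ge1. \tag{2.1}$$
Write $\kappa_\gamma=k_\gamma(0,0)$, which is the reciprocal of the Christoffel function used in [BK]. The local polynomial estimator is
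$$\hat f_\gamma=\sum_{i=1}^nY_{i,\gamma},\qquad Y_{i,\gamma}=\frac{k_\gamma(0,X_i)\,\mathbf 1_{\mathcal V_h}(X_i)}{nV_h}.$$
Set $b_\gamma=\mathsf E\hat f_\gamma-f(0)$ and $v_\gamma=\sum_i\mathsf EY_{i,\gamma}^2$.

### 2.4. General risk bounds

Neither of the next two statements involves a geometric assumption.

**Proposition 2.3 (Upper risk bound).** *Suppose that $f\le F$ on $\mathcal V_{h^*}$. For $\gamma=(m,h)$ and any $p\in\mathcal P_m$ with $p(0)=f(0)$,*
$$|b_\gamma|\le\sqrt{\kappa_\gamma}\,\sup_{\mathcal V_h}|f-p|,\qquad \mathsf{Var}(\hat f_\gamma)\le v_\gamma\le\frac{F\kappa_\gamma}{nV_h}.$$

Let $f_0$ be the uniform density on $\mathcal V_{h^*}$. It belongs to every class $\Sigma(s,L)$.

**Proposition 2.4 (Lower risk bound).** *Let $s,L>0$ and $0<h\le h^*$. Suppose that $\eta_h:=L^2V_{h^*}h^{2s}V_h\le1$. Then there is $f_1\in\Sigma(s,L)$ such that every estimator $\tilde f$ satisfies*
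$$Lh^s\Bigl(1-\frac{V_h}{V_{h^*}}\Bigr)\le R_n(\tilde f,f_1)+e^{n\eta_h/2}R_n(\tilde f,f_0).$$

## 3. Intrinsic geometric conditions

The following conditions are those of [BK].

**Definition 3.1.** Let $\nu\ge0$ and $m\ge0$. Each inequality below is required for all $0<h\le h^*$ and $p\in\mathcal P_m$, with a positive finite constant.

- $\mathbf{PL}_-(\nu)$: $V_h\ge c_-h^{d+\nu}$.
- $\mathbf{PL}_+(\nu)$: $V_h\le c_+h^{d+\nu}$.
- $\mathbf{PBM}_m$: $p(0)^2\le C_m^{\rm PBM}\|p\|_h^2$.
- $\mathbf{BM}_m$: $\sup_{\mathcal V_h}p^2\le C_m^{\rm BM}\|p\|_h^2$.

Under both volume conditions, the domain is *regular of degree $m$* if $\mathbf{PBM}_m$ holds. It is *uniformly regular* if $\mathbf{BM}_m$ holds for every $m$.

Put $Q_\gamma=\sup_{u\in\mathcal V_h}k_\gamma(u,u)$, so that $1\le\kappa_\gamma\le Q_\gamma$. Taking $p=k_\gamma(u,\cdot)$ in Definition 3.1 and using (2.1), we get
$$\mathbf{PBM}_m\ \Rightarrow\ \kappa_{(m,h)}\le C_m^{\rm PBM},\qquad \mathbf{BM}_m\ \Rightarrow\ Q_{(m',h)}\le C_m^{\rm BM}\ \text{ for }m'\le m. \tag{3.1}$$

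## 4. Main results

From now on, $a=2s+d+\nu$.

### 4.1. Known smoothness: minimax bounds

**Theorem 4.1 (Minimax rate).** *Let $s,L>0$ and $\nu\ge0$. Put $m=\lfloor\!\lfloor s\rfloor\!\rfloor$ and $h_n=h^*\wedge n^{-1/a}$. The following bounds hold for every $n\ge3$.*

*(a) Under $\mathbf{PL}_-(\nu)$ and $\mathbf{PBM}_m$,*
$$\sup_{f\in\Sigma(s,L)}R_n(\hat f_{(m,h_n)},f)\lesssim n^{-s/a}.$$

*(b) Under $\mathbf{PL}_+(\nu)$,*
$$\inf_{\tilde f}\sup_{f\in\Sigma(s,L)}R_n(\tilde f,f)\gtrsim n^{-s/a}.$$

*On a domain that is regular of degree $m$, the minimax risk therefore has order $n^{-s/(2s+d+\nu)}$, and $\hat f_{(m,h_n)}$ attains it.*

This is [BK, Theorem 4.3], together with Propositions 4.1 and 4.2 of that paper.

### 4.2. Adaptive procedure

We use the procedure of [BK] unchanged. Fix $\vartheta>0$ and $A>d+\nu$.

**Candidate grid.** For integers $\ell\ge1$, let $h_\ell=h^*e^{-\ell}$, $m_\ell=\lfloor(\log n)/(2\ell)\rfloor$ and $\gamma_\ell=(m_\ell,h_\ell)$. The grid is
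$$\Gamma_n=\bigl\{\gamma_\ell:\ 1\le\ell\le\log n,\ \ nV_{h_\ell}\ge(\log n)^3,\ \ Q_{\gamma_\ell}\le n\bigr\}.$$
We write $\gamma_{\ell'}\preceq\gamma_\ell$ when $h_{\ell'}\le h_\ell$.

**Thresholds.** For $\gamma=\gamma_\ell=(m,h)\in\Gamma_n$, define
$$c_\gamma=\frac{\sqrt{\kappa_\gamma Q_\gamma}}{nV_h},\qquad \hat v_\gamma=\sum_{i=1}^nY_{i,\gamma}^2,\qquad \varepsilon_\gamma=\vartheta c_\gamma^2\,nV_h,$$
$$\mathrm{pen}(\gamma)=A(m+1)\ell+2\log(e\vee Q_\gamma),\qquad r_\gamma(v,x)=\sqrt{2vx}+c_\gamma x .$$
The threshold is $\hat U_\gamma=r_\gamma(\hat v_\gamma+\varepsilon_\gamma,\mathrm{pen}(\gamma))$. Cauchy–Schwarz gives $k_\gamma(0,u)^2\le\kappa_\gamma k_\gamma(u,u)$, so $|Y_{i,\gamma}|\le c_\gamma$.

**Selection.** Put
$$\hat A_\gamma=\max_{\gamma'\in\Gamma_n,\ \gamma'\preceq\gamma}\bigl(|\hat f_\gamma-\hat f_{\gamma'}|-\hat U_\gamma-\hat U_{\gamma'}\bigr)_+ .$$
The maximum in [BK] also has terms indexed by the coarser candidates, but those terms vanish. Let $\hat\gamma$ minimise $\hat A_\gamma+\hat U_\gamma$ over $\Gamma_n$, with any fixed rule for ties. The estimator is $\hat f=\hat f_{\hat\gamma}$, or $\hat f=0$ when $\Gamma_n$ is empty.

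### 4.3. Oracle inequality and adaptive bounds

Let $B(\gamma)=\max\{|b_{\gamma'}|:\gamma'\in\Gamma_n,\ \gamma'\preceq\gamma\}$.

**Theorem 4.2 (Oracle inequality).** *Assume $\mathbf{PL}_-(\nu)$, and let $f$ be a density with $f\le F$ on $\mathcal V_{h^*}$. For every $n\ge3$ such that $\Gamma_n\ne\varnothing$,*
$$R_n(\hat f,f)\le3\min_{\gamma\in\Gamma_n}\Bigl\{B(\gamma)+r_\gamma\bigl(v_\gamma+\varepsilon_\gamma,\mathrm{pen}(\gamma)\bigr)\Bigr\}+\frac{C}{\sqrt n},$$
*where $C$ depends only on $\vartheta,A,d,\nu,h^*,c_-$ and $F$.*

This implies [BK, Theorem 4.5]. There the leading constant is $9\sqrt2$, and $v_\gamma+\varepsilon_\gamma$ is replaced by the larger quantity $F\kappa_\gamma/(nV_h)+2\varepsilon_\gamma$ with $F=\sup_{\mathcal V_{h^*}}f$.

**Theorem 4.3 (Adaptive upper bound).** *Let $s,L>0$ and $\bar m=\lfloor a/2\rfloor$. Assume $\mathbf{PL}_-(\nu)$ and $\mathbf{BM}_{\bar m}$. For every $n\ge3$,*
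$$\sup_{f\in\Sigma(s,L)}R_n(\hat f,f)\le C_{\rm ad}\Bigl(\frac{\log n}{n}\Bigr)^{s/a},$$
*where $C_{\rm ad}$ depends only on $s,L,d,\nu,h^*,\vartheta,A,c_-$ and $C_{\bar m}^{\rm BM}$.*

On a uniformly regular domain the assumptions hold for every $s$, which gives [BK, Theorem 4.6].

**Corollary 4.4 (Adaptive lower bound).** *Assume $\mathbf{PL}_+(\nu)$ and let $s,L>0$. Let $(\tilde f_n)$ be estimators such that $R_n(\tilde f_n,f_0)=O(n^{-\beta})$ for some $\beta>s/a$. For all large $n$,*
$$\sup_{f\in\Sigma(s,L)}R_n(\tilde f_n,f)\gtrsim\Bigl(\frac{\log n}{n}\Bigr)^{s/a}.$$

Since $f_0$ lies in every class, the hypothesis holds for any estimator that attains the rate of Theorem 4.3 at some smoothness $s'>s$. On a uniformly regular domain, that rate is thus the exact order of the maximal risk of $\hat f$ for every $s$.

## 5. Polynomial sectors and singular domains

Consider the sector $\{0\le x\le1,\ 0\le y\le x^\lambda\}$ with $\lambda>1$, and let $h^*\le1$. As noted in [BK], the map $(x,y)\mapsto(hx,h^\lambda y)$ sends the sector onto $\mathcal V_h$ and preserves $\mathcal P_m$. Hence $V_h=h^{\lambda+1}/(\lambda+1)$, and $\mathbf{BM}_m$ reduces to the equivalence of two norms on a fixed set. The minimax rate is therefore $n^{-s/(2s+\lambda+1)}$, and adaptation replaces $n$ by $n/\log n$.

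Proposition 2.4 also applies when the volume follows no power law. On any domain and for large $n$, let $h$ solve $nh^{2s}V_h=1$. Then $h\to0$ and $n\eta_h=L^2V_{h^*}$, so the minimax risk is at least a constant times $h^s$. On the cusp $\{0\le y\le e^{-1/x}\}$, the bound $V_h\le he^{-1/h}$ forces $h\ge1/\log n$. For large $n$, this recovers the lower bounds of [BK, Theorems 6.3 and 7.3] with no further construction.

## Appendix A. Proofs of Section *Framework*

### A.1. Proof of Lemma 2.2

Since $f$ is a density and $|q|\le f+L(h^*)^s$ on $\mathcal V_{h^*}$,
$$\int_{\mathcal V_{h^*}}|q|\le1+L(h^*)^s(2h^*)^d. \tag{A.1}$$
As $V_{h^*}>0$, the left side is a norm on the finite-dimensional space $\mathcal P_{\lfloor\!\lfloor s\rfloor\!\rfloor}$. It is equivalent to the coefficient norm, which gives $M$. Finally, $|q|\le M$ on $[-h^*,h^*]^d$. ∎

### A.2. Proof of Proposition 2.3

Write $K=k_\gamma(0,\cdot)$. By (2.1), $b_\gamma=\langle K,f-p\rangle_h$ and $\|K\|_h^2=\kappa_\gamma$. Cauchy–Schwarz gives the bias bound. By independence,
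$$\mathsf{Var}(\hat f_\gamma)\le v_\gamma=\frac{\langle K^2,f\rangle_h}{nV_h}\le\frac{F\kappa_\gamma}{nV_h}.\qquad∎$$

### A.3. Proof of Proposition 2.4

On $\mathcal D$, define
$$g(u)=L\,(h^s-\|u\|_\infty^s)_+,\qquad f_1=g+\Bigl(1-\int_{\mathcal D}g\Bigr)f_0 .$$
Let $\mathsf E_0$ and $\mathsf E_1$ denote expectations under $f_0$ and $f_1$. The function $g$ is bounded by $Lh^s$ and vanishes outside $\mathcal V_h$. Hence $G=V_{h^*}\,g(X_1)$ satisfies
$$\mathsf E_0G=\int_{\mathcal D}g,\qquad \mathsf E_0G^2=V_{h^*}\int_{\mathcal D}g^2\le\eta_h\le1 .$$
In particular $\int_{\mathcal D}g\le1$, so $f_1$ is a density. On $\mathcal V_{h^*}$ we have $|f_1(u)-f_1(0)|=|g(u)-g(0)|\le L\|u\|_\infty^s$. Thus $f_1\in\Sigma(s,L)$, with constant approximating polynomial.

The likelihood ratio $\Lambda=\prod_if_1(X_i)/f_0(X_i)$ is a product of $n$ independent copies of $1+G-\mathsf E_0G$. Therefore $\mathsf E_0\Lambda^2\le(1+\eta_h)^n\le e^{n\eta_h}$. We may assume that both risks of $\tilde f$ are finite. By Cauchy–Schwarz,
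$$\begin{aligned}
f_1(0)-f_0(0)&=\mathsf E_1\bigl[f_1(0)-\tilde f\bigr]+\mathsf E_0\bigl[\Lambda\{\tilde f-f_0(0)\}\bigr]\\
&\le R_n(\tilde f,f_1)+e^{n\eta_h/2}R_n(\tilde f,f_0).
\end{aligned}$$
The left side equals $Lh^s-V_{h^*}^{-1}\int_{\mathcal D}g$, which is at least $Lh^s(1-V_h/V_{h^*})$. ∎

## Appendix B. Proofs of Section *Main results*

### B.1. Proof of Theorem 4.1

**Part (a). Upper bound.** Apply Proposition 2.3 with $p=q$ and $F=M+L(h^*)^s$. By (3.1) and $\mathbf{PL}_-(\nu)$,
$$R_n(\hat f_{(m,h_n)},f)^2\le C_m^{\rm PBM}\Bigl(L^2h_n^{2s}+\frac{F}{c_-\,nh_n^{d+\nu}}\Bigr).$$
Since $(h^*\wedge1)\,n^{-1/a}\le h_n\le n^{-1/a}$, both terms are $\lesssim n^{-2s/a}$.

**Part (b). Lower bound.** Fix $h_0\in(0,h^*]$ so small that $V_{h_0}\le V_{h^*}/2$ and $L^2V_{h^*}c_+h_0^a\le1$. For $0<z\le1$, the bandwidth $h=h_0z^{1/a}$ satisfies $\eta_h\le z$. Proposition 2.4 gives, for every $\tilde f$,
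$$\tfrac12Lh_0^s\,z^{s/a}\le\sup_{f\in\Sigma(s,L)}R_n(\tilde f,f)+e^{nz/2}R_n(\tilde f,f_0). \tag{B.1}$$
Take $z=1/n$. Since $f_0\in\Sigma(s,L)$, the supremum is at least $Lh_0^s\,n^{-s/a}/(2+2\sqrt e)$. ∎

### B.2. Proof of Theorem 4.2

The only probabilistic input is the following lemma. Part (a) of its proof is the standard moment generating function computation behind Bernstein's inequality.

**Lemma B.1 (Excess over an empirical threshold).** *Let $c>0$, and let $Y_1,\dots,Y_n$ be independent with $|Y_i|\le c$. Put*
$$\xi=\sum_i(Y_i-\mathsf EY_i),\qquad \hat v=\sum_iY_i^2,\qquad v=\mathsf E\hat v .$$
*Let $x\ge1$, $r=\sqrt{2vx}+cx$ and $\varepsilon\ge cr$. Then $\hat U=\sqrt{2(\hat v+\varepsilon)x}+cx$ satisfies*
$$\bigl\|(|\xi|-\hat U)_+\bigr\|_2\le3\,(c+\sqrt v)\,e^{-x/2}.$$

*Proof.* If $v=0$, then $\xi=0$ almost surely. Assume $v>0$.

**Part (a). One exponential moment.** Let $S=\sum_i(W_i-\mathsf EW_i)$, where the $W_i$ are independent and $|W_i|\le|Y_i|$. Put $\tau=c+\sqrt{v/(2x)}$. For $|y|<1$ we have $e^y\le1+y+y^2/\{2(1-|y|)\}$. Applying this to $y=W_i/\tau$ and using $\log(1+z)\le z$, we obtain
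$$\log\mathsf Ee^{S/\tau}\le\frac{v}{2\tau(\tau-c)}=\frac{\sqrt{vx/2}}{\tau}=\frac r\tau-x .$$
Since $(y_+)^2\le e^y$ for all real $y$,
$$\mathsf E(S-r)_+^2\le\tau^2\,\mathsf Ee^{(S-r)/\tau}\le(c+\sqrt v)^2e^{-x}. \tag{B.2}$$
The choices $W_i=Y_i$, $W_i=-Y_i$ and $W_i=-Y_i^2/c$ show that (B.2) holds for $\xi$, for $-\xi$ and for $\zeta=(v-\hat v)/c$.

**Part (b). The random threshold.** If $\hat U<r$, then $v>\hat v+\varepsilon\ge cr\ge c^2x$. In that case,
$$r-\hat U=\frac{\sqrt{2x}\,(v-\hat v-\varepsilon)}{\sqrt v+\sqrt{\hat v+\varepsilon}}\le\frac{\sqrt{2x}\;c\,(\zeta-r)}{2c\sqrt x}\le\zeta-r .$$
Thus $r-\hat U\le(\zeta-r)_+$ for every sample, and
$$(|\xi|-\hat U)_+\le(\xi-r)_++(-\xi-r)_++(\zeta-r)_+ .$$
Minkowski's inequality and (B.2) complete the proof. ∎

*Proof of Theorem 4.2.* Set
$$T=\max_{\gamma\in\Gamma_n}\bigl(|\hat f_\gamma-\mathsf E\hat f_\gamma|-\hat U_\gamma\bigr)_+ .$$

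**Part (a). Pathwise comparison.** Fix $\gamma\in\Gamma_n$ and put $Z=B(\gamma)+T$. Then
$$|\hat f_{\gamma'}-f(0)|\le\hat U_{\gamma'}+Z\qquad\text{for all }\gamma'\preceq\gamma. \tag{B.3}$$
It follows that $\hat A_\gamma\le2Z$. The selection rule then gives $\hat A_{\hat\gamma}+\hat U_{\hat\gamma}\le2Z+\hat U_\gamma$.

If $\hat\gamma\preceq\gamma$, then (B.3) yields $|\hat f-f(0)|\le3Z+\hat U_\gamma$. Otherwise $\gamma\preceq\hat\gamma$, and the definition of $\hat A_{\hat\gamma}$ yields
$$|\hat f-f(0)|\le\bigl(\hat A_{\hat\gamma}+\hat U_{\hat\gamma}+\hat U_\gamma\bigr)+|\hat f_\gamma-f(0)|\le3Z+3\hat U_\gamma .$$
Since $\mathsf E\hat v_\gamma=v_\gamma$, Minkowski's inequality gives $\|\hat U_\gamma\|_2\le r_\gamma(v_\gamma+\varepsilon_\gamma,\mathrm{pen}(\gamma))$. Consequently,
$$R_n(\hat f,f)\le3\bigl\{B(\gamma)+r_\gamma(v_\gamma+\varepsilon_\gamma,\mathrm{pen}(\gamma))\bigr\}+3\|T\|_2 .$$
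It remains to prove that $\mathsf ET^2\lesssim1/n$.

**Part (b). The remainder.** For $\gamma=\gamma_\ell\in\Gamma_n$, write $N=nV_{h_\ell}$ and $x=\mathrm{pen}(\gamma)$. The definition of the grid gives $N\ge(\log n)^3\ge1$, $Q_\gamma\le n$ and $(m_\ell+1)\ell\le\frac32\log n$. Hence
$$2\le x\le2(A+1)\log n. \tag{B.4}$$
Proposition 2.3 and $Q_\gamma\ge1$ give $v_\gamma\le Fc_\gamma^2N$. Therefore
$$\frac{c_\gamma\,r_\gamma(v_\gamma,x)}{\varepsilon_\gamma}\le\frac1\vartheta\Bigl(\sqrt{\frac{2Fx}{N}}+\frac xN\Bigr),\qquad \frac xN\le\frac{2(A+1)}{(\log n)^2}.$$
So Lemma B.1 applies to every candidate once $n\ge n_0$, where $n_0$ depends only on $A,\vartheta$ and $F$.

As $c_\gamma\le Q_\gamma/N$, we have $c_\gamma+\sqrt{v_\gamma}\le(1+\sqrt F)\,Q_\gamma/\sqrt N$. Moreover $e^{-x}\le e^{-A\ell}Q_\gamma^{-2}$. Bounding the maximum in $T^2$ by a sum, we get for $n\ge n_0$
$$\mathsf ET^2\le9(1+\sqrt F)^2\sum_{\ell\ge1}\frac{e^{-A\ell}}{nV_{h_\ell}}\le\frac{9(1+\sqrt F)^2}{n\,c_-(h^*)^{d+\nu}}\sum_{\ell\ge1}e^{-(A-d-\nu)\ell}.$$
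The series converges because $A>d+\nu$. For $n<n_0$, the bound $\mathsf ET^2\le\sum_{\gamma\in\Gamma_n}v_\gamma\le Fn\log n$ suffices after enlarging the constant. ∎

### B.3. Proof of Theorem 4.3

Let $f\in\Sigma(s,L)$ and $F=M+L(h^*)^s$. Put $\rho=(\log n/n)^{1/a}$ and $j=\lfloor\log(1/\rho)\rfloor$. Then $h^*\rho\le h_j\le eh^*\rho$ and $n^{-1/2}\le\rho^s\le1$.

**Part (a). The comparison candidate.** We have $(\log n)/(2j)\to a/2$, with $1<a<2(\bar m+1)$. For large $n$, it follows that $1\le j\le\log n$ and $m_j\le\bar m$. By (3.1), $Q_{\gamma_\ell}\le C_{\bar m}^{\rm BM}$ for all $\ell\ge j$. Also,
$$nV_{h_j}\ge c_-(h^*)^{d+\nu}\rho^{-2s}\log n .$$
Hence $\gamma_j\in\Gamma_n$ for all $n$ beyond some $n_1$.

**Part (b). Bias and threshold.** Let $n\ge n_1$ and $\ell\ge j$. Let $p$ be the sum of the monomials of $q$ of degree at most $m_\ell$, so that $p(0)=f(0)$. On $\mathcal V_{h_\ell}$, Lemma 2.2 and the definition of $m_\ell$ give
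$$|f-p|\le Lh_\ell^s+Me^{-\ell(m_\ell+1)}\le Lh_j^s+Mn^{-1/2}.$$
Proposition 2.3 then yields $B(\gamma_j)\lesssim\rho^s$.

Each of $v_{\gamma_j}$, $\varepsilon_{\gamma_j}$ and $c_{\gamma_j}$ is $\lesssim1/(nV_{h_j})\lesssim\rho^{2s}/\log n$. By (B.4),
$$r_{\gamma_j}\bigl(v_{\gamma_j}+\varepsilon_{\gamma_j},\mathrm{pen}(\gamma_j)\bigr)\lesssim\rho^s+\rho^{2s}\lesssim\rho^s .$$
Theorem 4.2 now gives $R_n(\hat f,f)\lesssim\rho^s$.

For $n<n_1$, every candidate satisfies $|\hat f_\gamma|\le nc_\gamma\le n^2$. Thus $R_n(\hat f,f)\le n_1^2+F$, also when the grid is empty, and it suffices to enlarge the constant.

**Part (c). Dependence of the constant.** The domain has entered only through $c_-$, $C_{\bar m}^{\rm BM}$ and $M$. We check that $M$ can be chosen to depend on the domain only through $w=c_-(h^*)^{d+\nu}\le V_{h^*}$.

For $p\in\mathcal P_{\lfloor\!\lfloor s\rfloor\!\rfloor}$, let $J(p)$ be the infimum of $\int_E|p|$ over measurable sets $E\subset[-h^*,h^*]^d$ of volume at least $w$. The map $J$ is positively homogeneous and Lipschitz for the coefficient norm. If $p\ne0$, its zero set is null. For some $\delta>0$, the set $\{|p|\le\delta\}$ then meets the cube in volume at most $w/2$, so $J(p)\ge\delta w/2$.

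Hence $J$ has a positive minimum on the unit sphere of the coefficient norm, and this minimum depends only on $s,d,h^*$ and $w$. Since $J(q)\le\int_{\mathcal V_{h^*}}|q|$, the claim follows from (A.1). ∎

### B.4. Proof of Corollary 4.4

Put $\sigma=\beta-s/a>0$. In (B.1), take $z=\sigma(\log n)/n$, which is at most one for large $n$. The last term is $O(n^{\sigma/2-\beta})=O(n^{-s/a-\sigma/2})$, which is negligible compared with $z^{s/a}$. ∎

## References

Audibert, J.-Y., Munos, R. and Szepesvári, C. (2009). Exploration–exploitation tradeoff using variance estimates in multi-armed bandits. *Theoret. Comput. Sci.* **410** 1876–1902.

[BK] Bertin, K. and Klutchnikoff, N. (2026). A minimax theory for pointwise density estimation on geometrically complex domains. arXiv:2611.38359.

Bertin, K., Klutchnikoff, N. and Ouimet, F. (2025). A new adaptive local polynomial density estimation procedure on complicated domains. *Bernoulli* **31**. arXiv:2308.01156.

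Bertin, K., Le Pennec, E. and Rivoirard, V. (2011). Adaptive Dantzig density estimation. *Ann. Inst. Henri Poincaré Probab. Stat.* **47** 43–74.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

Donoho, D. L. (1994). Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. *Probab. Theory Related Fields* **99** 145–170.

Duchi, J. C. and Ruan, F. (2021). A constrained risk inequality for general losses. *Proc. Mach. Learn. Res.* **130** 802–810.

Fan, J. and Gijbels, I. (1996). *Local Polynomial Modelling and Its Applications*. Chapman & Hall, London.

Gaïffas, S. (2005). On pointwise adaptive curve estimation with a degenerate random design. arXiv:math/0503715.

Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* **39** 1608–1632.

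Goldenshluger, A. and Lepski, O. (2014). On adaptive minimax density estimation on $\mathbb R^d$. *Probab. Theory Related Fields* **159** 479–543.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

Lepski, O. V. (2018). A new approach to estimator selection. *Bernoulli* **24** 2776–2810.

Müller, H.-G. (1991). Smooth optimum kernel estimators near endpoints. *Biometrika* **78** 521–530.

Schuster, E. F. (1985). Incorporating support constraints into nonparametric estimators of densities. *Comm. Statist. Theory Methods* **14** 1123–1136.
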